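\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}

\title{Definable V-topologies, NIP and functions with one pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Halevi, Hasson and Jahnke that a
t-henselian NIP field carries at most one definable V-topology. The main step
is to apply Hensel's lemma to an algebraic function with a single pole. The
argument is the same in every characteristic, and for perfect and imperfect
fields.
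\end{abstract}

\maketitle

\section{Introduction}

A central problem in the model theory of fields is to describe the fields
without the independence property (NIP fields). According to Shelah's
conjecture, an infinite one should be separably closed, be real closed, or
carry a non-trivial henselian valuation. According to the henselianity
conjecture, every valuation definable in an NIP field should be henselian.
Halevi, Hasson and Jahnke \cite{HHJ} deduced the second conjecture from the
first by means of the following result, \cite[Theorem 5.3]{HHJ}, of which we
give a simpler proof.

\begin{theorem*}[Theorem \ref{T:main}]
Let $K$ be a t-henselian field, possibly with additional structure. If $K$ has
NIP, then at most one V-topology on $K$ is definable.
\end{theorem*}

The proof in \cite{HHJ} builds on work of Duret \cite{Duret}, Johnson
\cite[Chapter 11]{JThesis} and Montenegro \cite{Mon}; see also
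\cite[Lemma 10.1]{JBurden}. In positive characteristic Johnson has since
proved the henselianity conjecture itself \cite[Theorem 2.8]{JIA}, by a method
specific to that case. We keep the plan of \cite{HHJ} and its predecessors.
Each of two topologies labels the roots of a polynomial, and the independence
property appears when the two labellings are compared for many polynomials at
once. This calls for a point on a curve that is close to a given point $P$ in
the t-henselian topology and to a given point $Q$ in the other one.

The simplification lies in how this point is found. Following Johnson,
\cite{HHJ} uses a function whose zeros are all simple, rational and close to
$P$. One shows that the nearby fibres split completely, and then passes to a
henselization or completion for the second topology to find a point of such a
fibre close to $Q$. We use instead a function $t$ with \emph{a simple zero at
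$P$ and no pole except $Q$}. Choose a value that is small for the first
topology and large for the second. By Hensel's lemma, $t$ takes this value at
a point close to $P$. That point is automatically close to $Q$, because $t$ is
large nowhere else. In terms of valuations this reads as follows.

\begin{theorem*}[Proposition \ref{P:embed}]
Let $L\supseteq K$ be fields and let $\CO_1,\CO_2\supseteq K$ be valuation
rings of $L$. Assume that $\CO_1$ is henselian and that its maximal ideal is
not contained in $\CO_2$. If $P\neq Q$ are places of a function field $F/K$
and $P$ is rational, then some $K$-embedding $F\to L$ pulls $\CO_1$ back to
$P$ and $\CO_2$ back to $Q$.
\end{theorem*}

Two further choices remove the reductions made in \cite{HHJ}. We use
$y^2-y$ in place of $q$-th powers, so no roots of unity have to be adjoined.
We also use valuations only to verify that one explicit formula has the
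independence property, so they need not be definable, even externally. As a
result the proof involves no perfect hull, no definability of valuations on
finite extensions, no Shelah expansion, and no \'etale maps or largeness. It
uses no result of \cite{HHJ}. The classical facts it needs are stated in
Section \ref{S:prelim}.

\section{Preliminaries}\label{S:prelim}

\subsection{Valued fields}
A valuation ring $\CO$ of a field $L$, with maximal ideal $\CM$, is
\emph{henselian} if, for every monic $f\in\CO[X]$, each simple root of the
reduction of $f$ in $\CO/\CM$ lifts to a root of $f$ in $\CO$. Power series
rings $k[[s]]$ are henselian, and so are all valuation rings of separably
closed fields.

\begin{fact}[{\cite[Theorem 4.1.3]{EP}}]\label{F:hensel}
$\CO$ is henselian if and only if every polynomial
\begin{equation}\label{E:hensel}
X^{n+1}+X^n+c_{n-1}X^{n-1}+\dots+c_0\qquad(n\geq 1)
\end{equation}
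with all $c_i\in\CM$ has a root in $L$.
\end{fact}

\subsection{V-topological fields}
By a \emph{neighbourhood} we always mean a neighbourhood of $0$. A
\emph{V-topology} on $K$ is a non-discrete Hausdorff field topology in which,
for each neighbourhood $W$, there is a neighbourhood $U$ such that $xy\in U$
forces $x\in W$ or $y\in W$. A field with a V-topology is infinite. The
topology is \emph{t-henselian} if for each $n\geq 1$ there is a neighbourhood
$U$ such that \eqref{E:hensel} has a root in $K$ whenever all $c_i\in U$. A
field is \emph{t-henselian} if it has such a topology, definable or not. We
need Stone's approximation theorem.

\begin{fact}[{\cite[Section 4]{PZ}}]\label{F:stone}
If $\tau\neq\sigma$ are V-topologies on $K$, then every non-empty $\tau$-open
set meets every non-empty $\sigma$-open set.
\end{fact}

\subsection{Some standard facts on function fields}
A \emph{function field} $F/K$ is a finitely generated extension of
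transcendence degree $1$. A \emph{place} is a valuation ring $P$ of $F$ with
$K\subseteq P\neq F$, and it is \emph{rational} if its residue field is $K$.
A place is a \emph{zero} of $t\in F$ if $t$ lies in its maximal ideal, and a
\emph{pole} of $t$ if it does not contain $t$.

\begin{fact}\label{F:affine}
Let $Q$ be a place of $F/K$, and let $B$ be the ring of elements of $F$ having
no pole other than $Q$. Then $B$ is a Dedekind domain with fraction field $F$,
and its localizations at maximal ideals are exactly the places other than $Q$.
For each $t\in B$ transcendental over $K$, the $K[t]$-module $B$ is free of
rank $[F:K(t)]$.
\end{fact}

This says that a projective curve with a point removed is affine, and it holds
over any field $K$. Indeed, $B$ contains a transcendental element by Riemann's
inequality \cite[Section 1.4]{Sti}. For any such element $t$, the places
containing $K[t]$ are those other than $Q$. So $B$ is the integral closure of
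$K[t]$ in $F$, which is a finite $K[t]$-module \cite[Corollary 13.13]{Eis}.

\subsection{Model theory and NIP}
From now on $K$ is a field, possibly with additional structure, and
\emph{definable} means definable with parameters in this structure. A
V-topology is \emph{definable} if it has a uniformly definable basis of
neighbourhoods. A formula $\varphi(x;w)$ has the \emph{independence property}
if for every $n$ there are, in an elementary extension, elements
$a_1,\dots,a_n$ and $b_S$ for $S\subseteq\{1,\dots,n\}$ such that
$\varphi(b_S;a_i)$ holds exactly when $i\in S$. The structure has \emph{NIP}
if no formula has this property.

Add to $K$ a predicate for each subset $A\subseteq K$, and fix a
$(2^{|K|})^+$-saturated elementary extension $K^*$ of the result. We write
$A^*$ for the interpretation of $A$ in $K^*$. These predicates are only a
tool: ``definable'' and ``NIP'' always refer to the original language.

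\section{Definable V-topologies}\label{S:def}

Both lemmas of this section are essentially due to Prestel and Ziegler
\cite{PZ}; we include the proofs. For a V-topology $\tau$ on $K$, put
\[
\CM_\tau=\bigcap\{U^*: U\text{ is a $\tau$-neighbourhood}\},\qquad
\CO_\tau=\{x\in K^*: x\CM_\tau\subseteq\CM_\tau\}.
\]

\begin{lemma}\label{L:inf}
Let $\tau$ be a V-topology on $K$.
\begin{enumerate}
\item $\CO_\tau$ is a valuation ring of $K^*$ containing $K$, with maximal
ideal $\CM_\tau$.
\item If $\tau$ is t-henselian or $K$ is separably closed, then $\CO_\tau$ is
henselian.
\item If $\sigma\neq\tau$ is another V-topology, then
$\CM_\tau\not\subseteq\CO_\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Continuity of the ring operations shows that $\CO_\tau$ is a ring
containing $K$, and that $\CM_\tau$ is an ideal of it. The ideal is proper
because $\tau$ is Hausdorff. By the definition of a V-topology,
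$xy\in\CM_\tau$ implies $x\in\CM_\tau$ or $y\in\CM_\tau$. Now let
$x\notin\CM_\tau$. For $y\in\CM_\tau$, the equality $x(x^{-1}y)=y$ gives
$x^{-1}y\in\CM_\tau$. Thus every element outside $\CM_\tau$ has its inverse in
$\CO_\tau$, which proves (1).

(2) In the first case the criterion of Fact \ref{F:hensel} holds by transfer.
In the second case $K^*$ is separably closed.

(3) By Fact \ref{F:stone} and saturation there is
$e\in\CM_\tau\cap(1+\CM_\sigma)$. Then $e/(1-e)$ lies in $\CM_\tau$ but not in
$\CO_\sigma$.
\end{proof}

Call $U\subseteq K$ a \emph{$\tau$-separator} if $U^*$ contains $\CM_\tau$ and
is disjoint from $1+\CM_\tau$. Since $\tau$ is Hausdorff, every sufficiently
small neighbourhood is a $\tau$-separator. In particular, a definable
V-topology has a definable separator. The next lemma provides one from the
image of a polynomial; compare \cite[p.~203]{Pre} and
\cite[Corollary A]{KMW}.

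\begin{lemma}\label{L:sep}
If $\tau$ is t-henselian and $K$ is not separably closed, then there is a
definable $\tau$-separator.
\end{lemma}
\begin{proof}
Let $f\in K[X]$ be monic, separable and without roots in $K$, of positive
degree. It has no root in $K^*$ either. Suppose that $f(c)\in\CM_\tau$ for
some $c\in K^*$. Then $c$ is integral over $\CO_\tau$, so $c\in\CO_\tau$. Its
residue is a root of $f$, which is simple because $f$ is separable over
$K\subseteq\CO_\tau$. As $\CO_\tau$ is henselian, $f$ has a root in $K^*$, a
contradiction. So $f(K^*)\cap\CM_\tau=\emptyset$.

Choose $b\in K$ with $f'(b)\neq0$. For $e\in\CM_\tau$, Hensel's lemma applied
to $f(X)-f(b)-e$ shows that $f(b)+e\in f(K^*)$. Hence
$U=\{y\in K: f(b)(1-y)\in f(K)\}$ is a $\tau$-separator.
\end{proof}

\section{Approximation on Curves}

Embedding a function field into a henselian field by lifting a simple root is
a standard technique (see, for example, \cite{Kuh}). The point here is that a
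function with only one pole controls a second valuation at no extra cost.

\begin{proposition}\label{P:embed}
Let $L\supseteq K$ be a field with valuation rings $\CO_1,\CO_2\supseteq K$.
Assume that $\CO_1$ is henselian and that its maximal ideal $\CM_1$ is not
contained in $\CO_2$. Let $P\neq Q$ be places of a function field $F/K$, with
$P$ rational. Then there is a $K$-embedding $\iota:F\to L$ with
$\iota^{-1}(\CO_1)=P$ and $\iota^{-1}(\CO_2)=Q$.
\end{proposition}
\begin{proof}
Let $B$ be as in Fact \ref{F:affine}, and let $\mathfrak p$ be its maximal
ideal corresponding to $P$. Choose $t\in\mathfrak p\setminus\mathfrak p^2$.
Then $t$ is transcendental over $K$, its only pole is $Q$, and
$tB=\mathfrak p\mathfrak a$ with $\mathfrak a$ coprime to $\mathfrak p$. Thus
\[
B/tB\cong K\times B/\mathfrak a .
\]
Let $z\in B$ map to $(0,1)$. Then $t$ and $z$ generate $\mathfrak p$, so $P$
is their only common zero.

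Let $f(t,Z)\in K[t][Z]$ be the characteristic polynomial of multiplication by
$z$ on the free $K[t]$-module $B$, and let $d$ be its degree. Reducing modulo
$t$ gives
\[
f(0,Z)=Z(Z-1)^{d-1}.
\]
Now $f(t,Z)$ is the $[F:K(t,z)]$-th power of the minimal polynomial of $z$
over $K(t)$, which has coefficients in $K[t]$. Since $f(0,Z)$ has a simple
root, the exponent is $1$. So $F=K(t,z)$, and $f(t,Z)$ is the minimal
polynomial of $z$.

Choose $\theta\in\CM_1\setminus\CO_2$. It is transcendental over $K$, because
$\CO_2$ contains $K$ and is integrally closed. The polynomial $f(\theta,Z)$
reduces to $f(0,Z)$ modulo $\CM_1$, so by Hensel's lemma it has a root
$\zeta\in\CM_1$. Let $\iota:F\to L$ be the $K$-embedding with
$t\mapsto\theta$ and $z\mapsto\zeta$. Then $\iota^{-1}(\CO_1)$ is a common
zero of $t$ and $z$, so it is $P$. Likewise $\iota^{-1}(\CO_2)$ is a pole of
$t$, so it is $Q$.
\end{proof}

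\section{Independent V-topologies on Fields}

We first describe the curve to which Proposition \ref{P:embed} will be
applied.

\begin{lemma}\label{L:curve}
Let $K$ be infinite and $n\geq0$. There are $a_0,\dots,a_n\in K$, a function
field $F/K$ and elements $x,y_0,\dots,y_n\in F$ such that:
\begin{enumerate}
\item $(y_i^2-y_i)(x-a_i)=1$ for all $i$;
\item for each $\varepsilon\in\{0,1\}^{n+1}$, some rational place
$P_\varepsilon$ is a zero of $y_i-\varepsilon_i$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the $a_i$ so that $a_i-a_j\notin\{0,4,-4\}$ for $i\neq j$. Let $x$ be
an indeterminate, let $y_i\in K(x)^{\mathrm{alg}}$ be a root of
\[
g_i(Y)=Y^2-Y-\frac1{x-a_i},
\]
and put $F=K(x,y_0,\dots,y_n)$.

Fix $i$ and consider the field $K^{\mathrm{alg}}((x-a_i))$. For $j\neq i$, the
reduction of $g_j$ has discriminant $1+4/(a_i-a_j)\neq0$, so $g_j$ splits in
this field. But $g_i$ has no root in it, since the order of $y^2-y$ is always
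non-negative or even. Hence $g_i$ is irreducible over $K(x,y_j:j\neq i)$.

It follows that any choice of one root of each $g_i$, in an extension of
$K(x)$, defines a $K(x)$-embedding of $F$. In $K((1/x))$ each $g_i$ reduces to
$Y^2-Y$, and so has a root with residue $\varepsilon_i$. Let $P_\varepsilon$
be the preimage of $K[[1/x]]$ under the resulting embedding.
\end{proof}

\begin{theorem}\label{T:main}
Let $K$ be a t-henselian field, possibly with additional structure. If $K$ has
NIP, then at most one V-topology on $K$ is definable.
\end{theorem}
\begin{proof}
Suppose that there are two. If $K$ is separably closed, let $\tau$ be one of
them. Otherwise let $\tau$ be a t-henselian topology. By Lemmas \ref{L:inf}
and \ref{L:sep}, in both cases $\CO_\tau$ is henselian and there is a
definable $\tau$-separator $U$. At least one of the two definable V-topologies
differs from $\tau$. Call it $\sigma$, and let $V$ be a definable
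$\sigma$-separator. We show that the formula
\[
\varphi(x;w):\qquad
\exists y\,\bigl(y\in U\cap V\ \wedge\ (y^2-y)(x-w)=1\bigr)
\]
has the independence property.

Given $n$, take $F$, $x$, $a_i$ and $y_i$ from Lemma \ref{L:curve}. Let
$S\subseteq\{1,\dots,n\}$. For $0\leq i\leq n$, put $\varepsilon_i=0$ if
$i\in S$ and $\varepsilon_i=1$ otherwise. As $\varepsilon_0=1$, the places
$P=P_{(0,\dots,0)}$ and $Q=P_\varepsilon$ are distinct. By Lemma \ref{L:inf},
Proposition \ref{P:embed} applies to $\CO_\tau$ and $\CO_\sigma$. It gives a
$K$-embedding $\iota:F\to K^*$ with
\[
\iota(y_i)\in\CM_\tau\quad\text{and}\quad
\iota(y_i)\in\varepsilon_i+\CM_\sigma\qquad\text{for all }i.
\]
Put $b_S=\iota(x)$. The solutions of $(y^2-y)(b_S-a_i)=1$ are $\iota(y_i)$ and
$1-\iota(y_i)$. The first lies in $U^*$ and the second does not. Therefore
\[
K^*\models\varphi(b_S;a_i)\iff\iota(y_i)\in V^*\iff\varepsilon_i=0\iff i\in S.
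\]
This contradicts NIP.
\end{proof}

\begin{remark}
Some authors call a field t-henselian if it is elementarily equivalent to a
field with a non-trivial henselian valuation. Such a field is separably closed
or has a t-henselian topology \cite[Remark 7.11]{PZ}, so the proof covers this
convention too.
\end{remark}

The version for valuations, \cite[Corollary 5.4]{HHJ}, follows as in that
paper by passing to a residue field.

\begin{corollary}
Let $\CO_1,\CO_2$ be non-trivial valuation rings of $K$ such that
$(K,\CO_1,\CO_2)$ has NIP. If the topology of $\CO_1$ is t-henselian, then the
two rings induce the same topology. If $\CO_1$ is henselian, then they are
comparable.
\end{corollary}
\begin{proof}
The first assertion is a special case of Theorem \ref{T:main}. For the second,
suppose that the rings are incomparable. The definable set
$\CO=\{xy:x\in\CO_1,\ y\in\CO_2\}$ is a ring, because $u+u'$ lies in $u\CO_1$
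or in $u'\CO_1$ for all $u,u'\in K$. So it is a valuation ring properly
containing both $\CO_1$ and $\CO_2$. Their images in the residue field of
$\CO$ are non-trivial valuation rings that generate this field, and hence
induce different topologies \cite[Section 2.3]{EP}. The image of $\CO_1$ is
henselian, and the residue field with the two images is interpretable, so it
has NIP. This contradicts the first assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Duret} J.-L. Duret, \emph{Les corps faiblement alg\'ebriquement clos
non s\'eparablement clos ont la propri\'et\'e d'ind\'ependance}, in: Model
Theory of Algebra and Arithmetic, Lecture Notes in Math. 834, Springer, 1980.

\bibitem{Eis} D. Eisenbud, \emph{Commutative Algebra with a View Toward
Algebraic Geometry}, Graduate Texts in Math. 150, Springer, 1995.

\bibitem{EP} A. J. Engler and A. Prestel, \emph{Valued Fields}, Springer, 2005.

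\bibitem{HHJ} Y. Halevi, A. Hasson and F. Jahnke, \emph{Definable
V-topologies, Henselianity and NIP}, J. Math. Log. 20 (2020). Numbering as in
arXiv:1901.05920.

\bibitem{JThesis} W. Johnson, \emph{Fun with Fields}, PhD thesis, University
of California, Berkeley, 2016.

\bibitem{JBurden} W. Johnson, \emph{Finite burden in multivalued algebraically
closed fields}, arXiv:1905.04991.

\bibitem{JIA} W. Johnson, \emph{Dp-finite fields I(A): The infinitesimals},
Ann. Pure Appl. Logic 172 (2021).

\bibitem{KMW} E. Kaplan, A. Matthews and E. Walsberg, \emph{Building trees in
large fields}, arXiv:2607.16942.

\bibitem{Kuh} F.-V. Kuhlmann, \emph{The algebra and model theory of tame
valued fields}, J. Reine Angew. Math. 719 (2016), 1--43.

\bibitem{Mon} S. Montenegro, \emph{Pseudo real closed fields, pseudo
$p$-adically closed fields and $\mathrm{NTP}_2$}, Ann. Pure Appl. Logic 168
(2017), 191--232.

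\bibitem{Pre} A. Prestel, \emph{Algebraic number fields elementarily
determined by their absolute Galois group}, Israel J. Math. 73 (1991),
199--205.

\bibitem{PZ} A. Prestel and M. Ziegler, \emph{Model theoretic methods in the
theory of topological fields}, J. Reine Angew. Math. 299/300 (1978), 318--341.

\bibitem{Sti} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd
ed., Graduate Texts in Math. 254, Springer, 2009.

\end{thebibliography}

\end{document}
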